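\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\Hs}{\mathsf{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}
\title{Causal Hashing and the Approximate Capacity Region of the Interference Channel with Relay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The two-user Gaussian interference relay channel (IRC) is considered with eight arbitrary real channel gains. An explicit outer bound on its capacity region is derived and is matched by a single scheme, in which the relay transmits nearly linear hashes of its past. For every symmetric IRC, the gap is bounded by an absolute constant. This strengthens the known sum generalized degrees of freedom (GDoF) to a uniform approximation of the whole region. For a general IRC, the gap is an absolute constant plus two Diophantine terms, each of which exceeds $\delta$ bits only for a fraction $O(2^{-\delta})$ of the gains. It is shown that these terms cannot be dropped: there is a family of IRCs whose GDoF region shrinks whenever a certain ratio of gains is rational.
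\end{abstract}

\section{Introduction}
Exact capacity regions of interference networks are rarely available, and approximations are used in their place. The coarser kind is the generalized degrees of freedom (GDoF). The finer kind is a bound on the gap to capacity that does not depend on the channel gains. Such a bound is known for the two-user interference channel (IC) \cite{ETW,TelatarTse} and for relay networks with a single message \cite{ADT}.

The interference relay channel (IRC), an IC with one causal full-duplex relay, combines the two settings and is less well understood. Chaaban and Sezgin \cite{CS} found the sum GDoF of the symmetric IRC when the source-relay link is weaker than the interference link. Gherekhloo, Chaaban, and Sezgin \cite{GCS} settled the complementary regime. Constant-gap results have been obtained for restricted models, such as an out-of-band relay \cite{TianYener,ZhouYu}, and by Bassi, Piantanida, and Yang \cite{BPY} for a relay that hears only one of the transmitters. This leaves the question whether the capacity region of the fully connected IRC can be approximated as well, with or without symmetry.

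In this paper, we answer this question. For the symmetric IRC, we determine the capacity region within an absolute constant for all gains. For arbitrary gains, we determine it within a constant outside an outage set, whose measure decays exponentially in the gap. This is the type of approximation known for the X channel \cite{NM} and the symmetric $K$-user IC \cite{OEN}. One would like to remove the outage set, but we prove that this is impossible. The sensitivity to rational gains that Etkin and Ordentlich \cite{EO} found for three users is already present with two users and a relay. We do not compute the constants, and we do not determine the capacity inside the outage set. In particular, the result of \cite{BPY} needs no outage set for its subclass and is not superseded there.

The main idea is to describe a relay strategy by four numbers, which count the transmitted digits that can be predicted from four different views of the relay's past. The converse extracts these numbers from an arbitrary code, and the scheme realizes them by hashing. The next section introduces these views.

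\section{Network Model and Notation}
Throughout, $\{i,j\}=\{1,2\}$. Transmitter $i$ encodes a uniform message $m_i$ of rate $R_i$ for receiver $i$, and the messages are independent. At time $k=1,\dots,n$,
\begin{align*}
Y_{ik}&=h_{ii}X_{ik}+h_{ij}X_{jk}+b_iX_{rk}+Z_{ik},\\
Y_{rk}&=c_1X_{1k}+c_2X_{2k}+Z_{rk}.
\end{align*}
The gains are real, the noises are independent standard Gaussians, and $X_{rk}$ is a function of $Y_r^{k-1}$. Powers are absorbed into the gains, so all three inputs have average power at most $1$. The capacity region $\mathcal C$ is the closure of the set of rate pairs achievable with vanishing error probability.

Logarithms are binary, $C(x)=\frac12\log(1+x)$, $x^+=\max\{x,0\}$, and $\fl{\cdot}$ acts entrywise. Constants in $O(\cdot)$ are absolute. We write $a\lesssim b$ for $a\le b+O(1)$, and $a\approx b$ for $|a-b|=O(1)$.

We work with lists of boundedly many linear forms in $v=(x_1,x_2,x_r,z)$, such as
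\[
y_i=h_{ii}x_i+h_{ij}x_j+b_ix_r,\qquad y_r=c_1x_1+c_2x_2+z .
\]
A list $A$ is identified with its coefficient matrix. Put
\[
g(A)=\tfrac12\log\det(I+A^{\sf T}A),\qquad g(A|B)=g(A,B)-g(B).
\]
Thus $g(A)$ is the information about a standard Gaussian $v$ that is carried by $Av$ observed in unit noise. We write $g_i$ for $g$ evaluated with $x_j=0$, that is, with user $j$ silent. We say that $B$ \emph{determines} $A$ if $A=MB+M'$ with $\|M\|,\|M'\|=O(1)$. In this case $g(A|B)\approx0$. Two lists that determine each other are \emph{equivalent}.

\begin{definition}
Let $\bar c_j=(1+c_j^2)^{1/2}$, $\eta_j=h_{ij}c_j/\bar c_j^{\,2}$, and $\sigma_j=(1+h_{ij}^2/\bar c_j^{\,2})^{1/2}$. Let $N$ be the least power of $4$ with $N^2\ge2+b_1^2+b_2^2$. The \emph{views} are the following lists of forms in $\omega=(y_r,x_r)^{\sf T}$:
\[
V_j=\Big(\frac{y_r}{\bar c_j},\ \frac{\eta_jy_r+b_ix_r}{\sigma_j},\ x_r\Big),\qquad V_r=(y_r,Nx_r),\qquad V_0=J_0^{1/2}\omega .
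\]
Here $J_t$ is the $2\times2$ matrix with $\|V_t\|^2=\omega^{\sf T}J_t\omega$, and $J_0=(J_1^{-1}+J_2^{-1})^{-1}$. For $T\subseteq\cT=\{0,1,2,r\}$, let $V_T=(V_t)_{t\in T}$ and $J_T=\sum_{t\in T}J_t$. For $T\ne\emptyset$, let $u_T=-\frac12\log(J_T^{-1})_{22}$.
\end{definition}

The view $V_j$ is what receiver $i$ learns about the relay once it knows its own message, and $V_0$ is the part common to $V_1$ and $V_2$. The view $V_T$ reveals the first $u_T$ digits of the relay's input. Since $J_0\preceq J_j$, we can fix a matrix $\Pi_j$ with $V_0=\Pi_jV_j$ and $\|\Pi_j\|\le1$. Finally, let
\[
\bar y_i=\frac{y_i}{\sigma_j},\qquad \tau_i=\frac{h_{ii}}{(1+h_{ij}^2+b_i^2)^{1/2}},\qquad
P_{i,j}=\Big(\frac{c_i}{\bar c_j},\ \frac{\eta_jc_i-h_{ii}}{\sigma_j},\ 0\Big)x_i,\qquad P_{i,0}=\Pi_jP_{i,j},
\]
and $P_{i,T}=(P_{i,t})_{t\in T}$ for $T\subseteq\{0,j\}$. The following two lemmas are proved in Appendix~\ref{app:lem}.

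\begin{lemma}\label{lem:views}
\begin{enumerate}
\item[(a)] $V_r$ determines every view. The list $V_j-P_{i,j}-(0,\bar y_i,0)$ has coefficients $O(1)$, and so does $z$ in every view.
\item[(b)] $g(V_T|V_j)\approx g_j(V_T|y_i)$, and $u_j=C(b_i^2/(1+h_{ij}^2))$.
\item[(c)] $g(V_0)+g(V_1,V_2)\approx g(V_1)+g(V_2)$.
\item[(d)] If $T\neq\emptyset$, then $u_T\gtrsim0$, $2^{u_T}x_r=f\cdot V_T$ for some $\|f\|\le1$, and $g(Nx_r|V_T)\gtrsim\log N-u_T$.
\item[(e)] If $T\subseteq\{0,j\}$ and $B$ involves neither $x_j$ nor $x_r$, then $g(y_i,V_T|B)\approx g_j(y_i)+g(\tau_ix_i,P_{i,T}|B)$. Here $B$ may involve additional variables.
\end{enumerate}
\end{lemma}

For random vectors $v_k=(X_{1k},X_{2k},X_{rk},Z_{rk})$, let $\Hs(A|B)$ denote $\frac1nH\big((\fl{Av_k})_{k\le n}\,\big|\,(\fl{Bv_k})_{k\le n}\big)$.

\begin{lemma}\label{lem:ent}
Suppose that $\frac1n\sum_k\mathbb E\|v_k\|^2=O(1)$.
\begin{enumerate}
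\item[(a)] $\Hs(A|B)\le\frac1n\sum_kH(\fl{Av_k}\,|\,\fl{Bv_k})\lesssim g(A|B)$.
\item[(b)] Let $T\ne\emptyset$, let $\hat V_k$ be integer vectors within $O(1)$ of $V_Tv_k$, and let $t_k=\fl{2^{u_T}X_{rk}}$. If
\begin{equation}\label{eq:pred}
\frac1n\sum_kH(t_k|\hat V^{k-1})\lesssim u_T-\varrho,
\end{equation}
then $\Hs(A,V_T|B)\lesssim g(A,V_T|B)-\varrho$ for all $A$ and all $B$ not involving $x_r$.
\end{enumerate}
Both parts remain valid if $v$ has boundedly many additional coordinates, and if all entropies are conditioned on a further random variable. A coordinate other than $x_r$ that is known from the conditioning may be set to zero in $g$.
\end{lemma}

\section{Main Result}
A vector $\rho=(\rho_0,\rho_1,\rho_2,\rho_r)\ge0$ is \emph{admissible} if, with $\rho(T)=\sum_{t\in T}\rho_t$,
\begin{equation}\label{eq:adm}
\rho(\cT)=\log N,\qquad \rho_0+\rho_j\le u_j,\qquad \rho_0+\rho_1+\rho_2\le u_{\{1,2\}},\qquad \rho_j\le g(V_j|V_i)
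\end{equation}
for $j=1,2$. Since $0\le u_{\{1,2\}}\le\log N$, the first condition only fixes $\rho_r$. Given $\rho$, let
\[
G(A)=\min_{T\subseteq\cT}\big[g(A,V_T)-\rho(T)\big],
\]
and define $G_i$ from $g_i$ in the same way. Put $E_i=g_i(y_j)-\rho_0-\rho_i$ and
\begin{gather*}
A_i=G(y_i),\qquad B_i=G_i(y_i),\qquad D_i=G_i(y_1,y_2)-E_i,\qquad F_i=G_j(y_i)+\rho_0+\rho_j+\Phi_i,\\
\Phi_i=\min\Big\{g_i(\bar y_i|y_j)-\rho_0-\rho_j,\ \min_{T\subseteq\{0,j\},\,S\subseteq\{j,r\}}\big[g_i(\tau_ix_i,P_{i,T},V_S|y_j)-\rho(T)-\rho(S)\big]\Big\}.
\end{gather*}
Let $\mathcal R(s)$ be the set of nonnegative pairs that, for some admissible $\rho$ and for $i=1,2$, satisfy
\begin{equation}\label{eq:region}
\begin{aligned}
R_i&\le B_i+s,& R_1+R_2&\le A_i+D_j+s,\\
R_1+R_2&\le F_1+F_2+s,& 2R_i+R_j&\le A_i+D_i+F_j+s.
\end{aligned}
\end{equation}

For real $p,q$, let $\kappa(p,q)\in[1,\infty]$ be the least $K\ge1$ such that
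\begin{equation}\label{eq:kappa}
K\max\{|\lambda|,|\mu|\}^2\,|\mu p-\lambda q|\ \ge\ \min\{|p|,|q|,|p-q|\}
\end{equation}
for all coprime integers with $\lambda\mu(\lambda-\mu)\ne0$. It is infinite if no such $K$ exists. Define
\begin{gather*}
\mathbf s_i=(\eta_jc_i-h_{ii},\ \eta_jc_i),\qquad \mathbf s_i'=(b_j\eta_jc_i-b_jh_{ii},\ b_j\eta_jc_i-b_ih_{ji}),\\
\kappa_i=\max\{\kappa(\mathbf s_i),\kappa(\mathbf s_i')\},\qquad \Delta_i=\min\{\log\kappa_i,\ u_j,\ g(V_j|V_i)\}.
\end{gather*}

\begin{theorem}\label{thm:main}
There are absolute constants $C_0,C_1$ such that the following holds for all channel gains.
\begin{enumerate}
\item[(a)] $\mathcal C\subseteq\mathcal R(C_0)$.
\item[(b)] If $(R_1,R_2)\in\mathcal R(C_0)$ and $\Delta=C_1+\Delta_1+\Delta_2$, then $((R_1-\Delta)^+,(R_2-\Delta)^+)\in\mathcal C$.
\item[(c)] If $h_{11},h_{22},b_1,b_2$ are multiplied by independent factors uniform on $[1,2]$, then $\Pr(\Delta_i>\delta)=O(2^{-\delta})$ for all $\delta\ge0$.
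\end{enumerate}
\end{theorem}

The gap is constant, with no outage set, if $|b_1|\le|h_{12}|$ and $|b_2|\le|h_{21}|$, since then $u_1,u_2\le\frac12$. The same holds for the symmetric IRC, where $h_{ii}=h_d$, $h_{ij}=h_c$, $b_i=h_r$, and $c_i=h_{sr}$. For this channel, write $S_d,S_c,S_r,S_s$ for the squares of these four gains, and let
\[
S_\Delta=(h_d-h_c)^2,\qquad \Gamma=\frac{S_\Delta(1+S_s)}{1+S_s+S_c},\qquad \nu=\frac{1+S_r}{1+S_c+S_r},\qquad \bar E=C(S_c+S_r).
\]

\begin{corollary}\label{cor:sym}
For every symmetric IRC, parts (a) and (b) of Theorem~\ref{thm:main} hold with an absolute constant as $\Delta$. Moreover, $\rho$ may be replaced by a single parameter $E\in[C(S_c),\,C(S_c+\min\{S_r,S_s\})]$, with
\begin{align*}
A_i&=\min\{C(S_d+S_c+S_r),\ E+C(\Gamma),\ C(S_d+S_c+S_s+S_sS_\Delta)\},\\
B_i&=\min\{C(S_d+S_r),\ C(S_d+S_r+(1+S_r)\Gamma)-\bar E+E,\ C(S_d+S_s)\},\\
D_i&=\min\Big\{C\Big(\frac{S_d+S_rS_\Delta}{1+S_c+S_r}\Big),\ C(S_d+S_c+S_s)-E\Big\},\\
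F_i&=\min\Big\{C(S_c+S_r+\nu S_d),\ E+C(\nu\Gamma),\ \bar E-E+C\Big(S_c+S_s+\frac{S_d}{1+S_c+S_r}\Big),\ C(S_c+S_s+\Gamma)\Big\}.
\end{align*}
\end{corollary}

Without symmetry, the terms $\Delta_i$ cannot be dropped.

\begin{theorem}\label{thm:rat}
For fixed $\theta>1$ and $M\to\infty$, consider the IRC
\[
Y_1=M^2(\theta X_1+X_r)+Z_1,\qquad Y_2=M^3X_2+M^2(X_1+X_r)+Z_2,\qquad Y_r=M^3(X_1+X_2)+Z_r .
\]
For almost every $\theta$, there is a $c(\theta)$ such that $(\log M-c(\theta),\,3\log M-c(\theta))\in\mathcal C$ for all large $M$. For every rational $\theta$, there is an $\epsilon(\theta)>0$ such that $(1-\epsilon(\theta),\,3-\epsilon(\theta))\log M\notin\mathcal C$ for all large $M$.
\end{theorem}

Capacity approximations are usually polygons with fixed normals, whose bounds are built from finitely many logarithms of rational functions of the gains by linear combinations, minima, and maxima. In the family above, such bounds have the same slope in $\log M$ for all but finitely many $\theta$. Hence no formula of this kind is within a constant of $\mathcal C$ for all gains.

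Section~\ref{sec:ub} proves Theorem~\ref{thm:main}(a) and Section~\ref{sec:ach} proves part (b). Section~\ref{sec:ex} recovers the GDoF of \cite{CS} and proves Theorem~\ref{thm:rat}. Part (c) and Corollary~\ref{cor:sym} are proved in Appendices~\ref{app:out} and~\ref{app:sym}.

\section{Upper Bounds}\label{sec:ub}
Adding up the inequalities of the next theorem so that $\Psi_1$ and $\Psi_2$ cancel gives \eqref{eq:region}.

\begin{theorem}\label{thm:ub}
For every achievable pair, there are an admissible $\rho$ and numbers $\Psi_1,\Psi_2$ such that, for $i=1,2$, $G_j(y_i)\gtrsim E_j$ and
\[
R_i\lesssim B_i,\qquad R_i+\Psi_i\lesssim A_i,\qquad R_i-\Psi_j\lesssim D_i,\qquad R_i+\Psi_i-\Psi_j\lesssim F_i .
\]
\end{theorem}

\subsection{Making the relay deterministic}
We realize the relay's noise by a layered dithered quantizer \cite{Wilson}. Let $\Lambda_k$ be twice the norm of a standard Gaussian vector in $\mathbb R^3$, and let $\vartheta_k$ be uniform on $[0,1)$, all independent. Let $\Theta$ collect these variables. Define $Y_{rk}$ as the point of $\Lambda_k(\mathbb Z+\vartheta_k)$ nearest to $c_1X_{1k}+c_2X_{2k}$. Given the messages and $\Lambda_k$, the error $Z_{rk}$ is uniform on $[-\Lambda_k/2,\Lambda_k/2]$. It is therefore standard Gaussian and independent of the messages, so the channel law is unchanged.

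In this section, all entropies are conditioned on $\Theta$. The messages remain independent, every $v_k$ is a function of them, and
\begin{equation}\label{eq:dither}
H(Y_{rk}|\fl{Y_{rk}})\le\mathbb E\log(1+1/\Lambda_k)=O(1).
\end{equation}
Given $\fl{y_iv_k}$, the output $Y_{ik}$ is a bounded signal in unit noise and carries $O(1)$ further bits. Fix a code that is long enough, and set $\Psi_i=\Hs(y_i|m_i)$. Fano's inequality gives
\begin{equation}\label{eq:fano}
R_i\lesssim\Hs(y_i)-\Psi_i,\qquad R_i\lesssim\Hs(y_i|m_j).
\end{equation}

\subsection{Extracting the parameters}
Call the sets $\{0\},\{0,1\},\{0,2\},\{0,1,2\},\cT$ \emph{closed}. For any nonempty $T$, the list $V_T$ is equivalent to $V_{\bar T}$, where $\bar T$ is the smallest closed set containing $T$. For closed $T$, define
\[
\chi_T=\log N-g(V_r|V_T)+\Hs(V_r|V_T).
\]
Up to $O(1)$ and a term that does not depend on $T$, this equals $g(V_T)-\Hs(V_T)$. So $\chi_\cT\approx\log N$ and, for closed $T\subseteq T'$,
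\begin{equation}\label{eq:mono}
\chi_{T'}-\chi_T\approx g(V_{T'}|V_T)-\Hs(V_{T'}|V_T)\gtrsim0 .
\end{equation}
Submodularity of entropy and Lemma~\ref{lem:views}(c) give
\begin{equation}\label{eq:super}
\chi_{01}+\chi_{02}\lesssim\chi_0+\chi_{012}.
\end{equation}

Causality implies \eqref{eq:pred} with $\varrho=\chi_T$. To see this, take $\hat V_k=\fl{V_Tv_k}$. Both $t_k$ and $\hat V^{k-1}$ are functions of $Y_r^{k-1}$, and $H(t_k|\hat V_k)\approx0$ by Lemma~\ref{lem:views}(d). Hence
\begin{align*}
H(\hat V_k|\hat V^{k-1})&\gtrsim H(t_k|\hat V^{k-1})+H(\hat V_k|Y_r^{k-1}),\\
H(\hat V_k|Y_r^{k-1})&\ge H(Y_{rk}|Y_r^{k-1})-H(Y_{rk}|\hat V_k,\fl{NX_{rk}}).
\end{align*}
Average over $k$, and use $H(Y_r^n)\ge n\Hs(V_r)$, \eqref{eq:dither}, and Lemma~\ref{lem:ent}(a). We obtain
\begin{align*}
\frac1n\sum_kH(t_k|\hat V^{k-1})&\lesssim\Hs(V_T)-\Hs(V_r)+g(y_r|V_T,Nx_r)\\
&\approx-\Hs(V_r|V_T)+g(V_r|V_T)-g(Nx_r|V_T)\ \lesssim\ u_T-\chi_T ,
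\end{align*}
where the last step is Lemma~\ref{lem:views}(d). In particular, $\chi_T^+\lesssim u_T$.

Inequality \eqref{eq:super} also holds for $\chi^+$. If $\chi_0\ge0$, or if $\chi_{01}$ and $\chi_{02}$ are both positive, this follows from \eqref{eq:super} and \eqref{eq:mono}. Otherwise \eqref{eq:mono} alone suffices. For an absolute constant $C_2$, set
\[
\rho_0=(\chi_0^+-C_2)^+,\qquad \rho_j=(\chi_{0j}^+-\chi_0^+-C_2)^+,
\]
and let $\rho_r$ complete the sum to $\log N$. We have
\[
\chi_{0j}^+\lesssim u_j,\qquad \chi_{01}^++\chi_{02}^+-\chi_0^+\lesssim\chi_{012}^+\lesssim u_{\{1,2\}},\qquad \chi_{0j}^+-\chi_0^+\lesssim\chi^+_{012}-\chi^+_{0i}\lesssim g(V_j|V_i).
\]
Thus $\rho$ is admissible if $C_2$ is large enough. Moreover, $\rho_0+\rho_j\approx\chi_{0j}^+$, and $\rho(T)\lesssim\chi_T^+$ for closed $T$.

This has two consequences for every $T\subseteq\cT$. First, if $B$ does not involve $x_r$, Lemma~\ref{lem:ent} applied to $\bar T$ gives
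\begin{equation}\label{eq:I}
\Hs(A,V_T|B)\lesssim g(A,V_T|B)-\rho(T).
\end{equation}
Variables known from the conditioning may be set to zero here. Second,
\begin{equation}\label{eq:II}
\Hs(V_T|y_i,m_i)\lesssim g_j(V_T|y_i)-\rho(T\setminus\{0,j\}).
\end{equation}
To prove \eqref{eq:II}, let $T'$ be the smallest closed set containing $T\cup\{j\}$. We have $\Hs(V_j|y_i,m_i)\approx0$ by Lemma~\ref{lem:views}(a). By \eqref{eq:mono}, the left side of \eqref{eq:II} is therefore $\lesssim g(V_T|V_j)-(\chi_{T'}-\chi_{0j})$. Also,
\[
\rho(T\setminus\{0,j\})\le\rho(T')-\rho_0-\rho_j\lesssim\chi_{T'}^+-\chi_{0j}^+\lesssim\chi_{T'}-\chi_{0j}.
\]
Lemma~\ref{lem:views}(b) now gives \eqref{eq:II}. Since the left side of \eqref{eq:II} is nonnegative, we also obtain $G_j(y_i)\gtrsim E_j$.

\subsection{Proof of the rate bounds}
Let $i=1$. By \eqref{eq:I}, $\Hs(y_1)\lesssim A_1$ and $\Hs(y_1|m_2)\lesssim B_1$. With \eqref{eq:fano}, this proves the first two bounds. Next, for every $T$, \eqref{eq:II} gives
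\begin{align*}
R_1-\Psi_2&\lesssim\Hs(y_1|y_2,m_2)\lesssim\Hs(V_T|y_2,m_2)+g_1(y_1|V_T,y_2)\\
&\lesssim g_1(y_1,y_2,V_T)-\rho(T)-E_1 ,
\end{align*}
which is the third bound.

For the last bound, it suffices to show that $\Hs(y_1)-\Psi_2\lesssim g_2(y_1)+\Phi_1$, because $g_2(y_1)\lesssim G_2(y_1)+\rho_0+\rho_2$. In the spirit of the genie of \cite{TelatarTse}, run a second copy of the network with the same $m_1$ and $\Theta$ and an independent message $\tilde m_2$. Mark its signals by tildes. Let $T\subseteq\{0,2\}$ and $S\subseteq\{2,r\}$. Since $\Hs(y_1)=\Hs(y_1|\tilde m_2)$ and $\Hs(\tilde y_2|\tilde m_2)=\Psi_2$,
\begin{align*}
\Hs(y_1)-\Psi_2&\le\Hs(y_1|\tilde y_2,\tilde m_2)\le\Hs(\tilde V_S|\tilde y_2,\tilde m_2)+\Hs(y_1,V_T|\tilde V_S,\tilde y_2,\tilde m_2)\\
&\lesssim g_1(V_S|y_2)-\rho(S)+g_2(y_1)+g_1(\tau_1x_1,P_{1,T}|V_S,y_2)-\rho(T).
\end{align*}
We used \eqref{eq:II} for the first entropy. For the second, we used \eqref{eq:I} and Lemma~\ref{lem:views}(e) with $B=(\tilde V_S,\tilde y_2)$ and $\tilde x_2=0$. This accounts for the inner minimum in $\Phi_1$.

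For the remaining term of $\Phi_1$, the independence of the messages gives
\[
\Hs(y_1)\lesssim\log\sigma_2+\Hs(\bar y_1)\le\log\sigma_2+\Hs(\bar y_1|m_1)+\Hs(\bar y_1|m_2).
\]
The last entropy is $\lesssim\Psi_2+g_1(\bar y_1|y_2)$. When $x_1=0$, the form $\bar y_1$ determines $V_0$ and $V_2$, so \eqref{eq:I} gives $\Hs(\bar y_1|m_1)\lesssim g_2(\bar y_1)-\rho_0-\rho_2$. Finally, $\log\sigma_2+g_2(\bar y_1)\lesssim g_2(y_1)$. This proves Theorem~\ref{thm:ub}.\hfill$\square$

\section{Achievability: Causal Hashing}\label{sec:ach}
We fix a relay map on blocks of length $n$, which turns the IRC into a memoryless IC over blocks. Random mappings at a relay, analyzed by cuts, go back to \cite{ADT}. Here the mappings must be nearly linear, like the lattice relaying of \cite{CS,GCS}, so that the users' contributions can be separated.

\subsection{Relay processing}
Fix an admissible $\rho$. Round $\rho_0,\rho_1,\rho_2$ down to even integers and adjust $\rho_r$. This changes \eqref{eq:region} by $O(1)$. Let $w_j=2\fl{u_j/2}$, so that $\rho_0+\rho_j\le w_j$. For the construction, label the users so that $w_1\le w_2$. Put
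\[
\bar\rho=\rho_0+\rho_1+\rho_2,\qquad e=(\bar\rho-w_2)^+ .
\]
Then $e$ is even and $e\le\min\{\rho_1,\rho_2\}$.

The relay sends $X_{rk}\in\{0,\frac1N,\dots,1-\frac1N\}$. It stores the integer vectors $\hat V_{tk}$, $t\in\cT$, obtained by evaluating $V_t$ at $(\fl{Y_{rk}},X_{rk})$ and rounding down. A \emph{hash} of type $t$ and length $\ell$ at time $k$ is the concatenation of two \emph{halves}. Each half consists of the first $\ell/2$ binary digits of $\langle\xi,\hat V_t^{k-1}\rangle\bmod1$. The vector $\xi$ is uniform on the unit cube, and is drawn independently for every half and every time. It will be fixed later.

At time $k$, the relay computes $\phi_{0k}$ and $\phi_{rk}$, of types $0$ and $r$ and lengths $\rho_0$ and $\rho_r$. For $j=1,2$, it computes $\phi_{jk}$ and $\phi'_{jk}$, of type $j$ and lengths $\rho_j-e$ and $e$. The binary digits of $X_{rk}$, starting from the most significant, are
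\[
\phi_{0k}\ \big|\ \zeta_k\ \big|\ \phi_{1k}\ \big|\ \phi_{2k}\ \big|\ (\phi'_{2k}-\phi'_{1k})\bmod2^e\ \big|\ \phi_{rk}.
\]
The block $\zeta_k$ has $e$ digits and is defined as follows. Since $\bar\rho\le u_{\{1,2\}}$, Lemma~\ref{lem:views}(d) gives $2^{\bar\rho}x_r=f_1\cdot V_1-f_2\cdot V_2$ with $\|f_j\|\le1$. Set $\zeta_1=0$ and
\[
\zeta_{k+1}=(\fl{f_1\cdot\hat V_{1k}}+\phi'_{1k})\bmod2^e .
\]
The fifth block of $X_{rk}$ equals $\fl{2^{\bar\rho}X_{rk}}\bmod2^e$. Therefore
\begin{equation}\label{eq:zeta}
\zeta_{k+1}\equiv f_j\cdot\hat V_{jk}+\phi'_{jk}+O(1)\pmod{2^e}\qquad\text{for both }j=1\text{ and }j=2.
\end{equation}
The first three blocks lie within the first $w_1$ digits, and the first four lie within the first $w_2$ digits.

The relay is causal and has the following properties for every choice of the $\xi$'s. Below, $\delta$ denotes the difference between two runs of the relay.

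\emph{(P1) Checks.} Consider a half with $\ell'$ digits, of type $t\in\{0,j\}$, at a time $k<n$. Then $\langle\xi,\delta\hat V_t^{k-1}\rangle\bmod1$ lies in an arc of length $O(2^{-\ell'})$ that depends only on $\delta\hat V_j^n$. The same holds for type $r$, with $\delta\hat V_r^n$ in place of $\delta\hat V_j^n$.

Indeed, $\delta\hat V_{jk}$ gives $2^{w_j}\delta X_{rk}$ up to $O(1)$. It therefore gives the difference of any block of $\ell$ digits among the first $w_j$, up to $O(1)$ modulo $2^\ell$. This covers $\phi_0$, $\phi_j$, and $\zeta$, and then \eqref{eq:zeta} covers $\phi'_j$. The halves are obtained in the same way. For type $r$, note that $\hat V_{rk}$ contains $NX_{rk}$.

\emph{(P2) Prediction.} Inequality \eqref{eq:pred} holds for $T=\{0,j\}$ with $\varrho=\rho_0+\rho_j$. Indeed, the past of $(\hat V_0,\hat V_j)$ gives $\phi_{0k}$ and $\phi_{jk}$, and by \eqref{eq:zeta} it leaves $O(1)$ values for $\zeta_k$. These are $\rho_0+\rho_j$ of the first $w_j\approx u_T$ digits.

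\emph{(P3) Near-linearity.} Given $\delta\fl{Y_r^n}$, the sequence $\delta X_r^n$ has at most $2^{O(n)}$ possible values. Indeed, each time step consists of real linear maps and $O(1)$ scalar floors. Given the difference of the arguments, the difference of two floors has at most two values.

\subsection{Message splitting and decoding}
Choose an integer $L\geq1$ that exceeds, in absolute value, every coefficient of $x_1$ and $x_2$ in the forms of Section II. Let the entries of $X_1=X_1^n$ and $X_2=X_2^n$ be independent and uniform on $\{0,\frac1L,\dots,1-\frac1L\}$. Let $\hat Y_i=\fl{Y_i^n}$. Let $U_i$ be the sequence $\hat Y_j$ that results from $X_i$ when user $j$ is silent and all noises are zero. We call this the \emph{solo run} of user $i$. Note that $U_i$ is a function of $X_i$.

When $x_j=0$, the form $y_j$ determines $V_0$ and $V_i$. So (P2) and Lemma~\ref{lem:ent}(b) give
\begin{equation}\label{eq:U}
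\tfrac1nH(U_i)\lesssim E_i .
\end{equation}
The relay's observations in the actual run and in the solo run of user $j$ differ by $c_iX_{ik}+Z_{rk}+O(1)$. This sequence has entropy $O(n)$ given $X_i$. By (P3), so does the difference of the relay's transmitted sequences. Hence
\begin{equation}\label{eq:inj}
H(\hat Y_i|X_i,U_j)=O(n).
\end{equation}

We use Han--Kobayashi coding over blocks, with $U_i$ as the common part. The compact form of its rate region \cite{CMG}, \cite[Thm.~6.4]{EK} is as follows. For a memoryless IC and independent pairs $(U_1,X_1)$ and $(U_2,X_2)$, the region \eqref{eq:region} with $s=0$ is achievable when $A_i,B_i,D_i,F_i$ are replaced by
\[
I(X_i,U_j;\hat Y_i),\qquad I(X_i;\hat Y_i|U_j),\qquad I(X_i;\hat Y_i|U_1,U_2),\qquad I(X_i,U_j;\hat Y_i|U_i).
\]
Countable outputs are handled by truncation. By \eqref{eq:inj}, these four terms equal $H(\hat Y_i)$, $H(\hat Y_i|U_j)$, $H(\hat Y_i|U_1,U_2)$, and $H(\hat Y_i|U_i)$, up to $O(n)$.

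Let $Z$ collect all the noises. We will show that, for large $n$, one choice of the $\xi$'s gives
\begin{align}
\tfrac1nH(\hat Y_i|Z)&\gtrsim G(y_i),\qquad
\tfrac1nH(\hat Y_{\mathcal I}|X_j,Z)\gtrsim G_i(y_{\mathcal I})\quad(\emptyset\neq\mathcal I\subseteq\{1,2\}),\label{eq:c1}\\
\tfrac1nH(\hat Y_i|U_i)&\gtrsim F_i-\Delta_i .\label{eq:c2}
\end{align}
Since $U_j$ is a function of $X_j$, \eqref{eq:c1} bounds the first two entropies from below by $nA_i$ and $nB_i$, up to $O(n)$. For the third, \eqref{eq:U}, \eqref{eq:inj}, and \eqref{eq:c1} give
\[
\tfrac1nH(\hat Y_i|U_1,U_2)\gtrsim\tfrac1nH(\hat Y_1,\hat Y_2|U_i,X_j)\gtrsim G_i(y_1,y_2)-E_i=D_i .
\]
Each inequality in \eqref{eq:region} thus loses at most $\Delta_1+\Delta_2+O(1)$. Replacing each $R_i$ by $(R_i-\Delta)^+$ either makes its left side zero or reduces it by at least $\Delta$. Theorem~\ref{thm:main}(b) therefore follows from \eqref{eq:c1} and \eqref{eq:c2}.

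\subsection{Counting confusable inputs}
For the lists $A$ used below, the number of grid differences $\delta v=(\delta x_1,\delta x_2,\delta x_r,0)$ with $\delta v=O(1)$ and $A\,\delta v=O(1)$ is
\begin{equation}\label{eq:vol}
O(L^2N2^{-g(A)}),\qquad\text{or}\qquad O(LN2^{-g_i(A)})\ \text{ if }\delta x_j=0 .
\end{equation}
This is a volume bound. A grid step changes $A\,\delta v$ by $O(1)$, so the grid cells of these points lie in an ellipsoid $\|v\|^2+\|Av\|^2=O(1)$. Deleting $z$ changes $g$ by $O(1)$.

Fix the noise, and consider two input pairs that give the same $\hat Y_i$. Their \emph{pattern} lists $\delta v_k$ and $\delta\hat V_{tk}$ for all $k$ and $t$. It satisfies
\[
\delta v_k=O(1),\qquad y_i\,\delta v_k=O(1),\qquad \delta\hat V_{tk}=V_t\,\delta v_k+O(1),
\]
and it passes the checks (P1). The number of patterns with these properties depends only on the $\xi$'s. It bounds the number of inputs that are consistent with $(\hat Y_i,Z)$. We estimate its expectation.

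The \emph{state} of a pattern at time $k$ is the set $T=\{t:\delta\hat V_t^{k-1}=0\}$. For $t\notin T$, the value $\langle\xi,\delta\hat V_t^{k-1}\rangle\bmod1$ is uniform. So the checks at time $k$ pass with probability $O(2^{\rho(T)}/N)$, independently over time. If the state at time $k+1$ is again $T$, then $V_T\,\delta v_k=O(1)$. By \eqref{eq:vol}, there are then $O(L^2N2^{-g(y_i,V_T)})$ choices for the entries at time $k$.

Call the number of choices times the probability the \emph{weight} of the step. We have shown that it is $O(L^22^{-G(y_i)})$. The state changes at most four times. These steps and the last step contribute a factor that does not depend on $n$, and the number of state sequences is polynomial in $n$. The expected number of patterns is therefore at most
\[
2^{n(2\log L-G(y_i)+O(1))+o(n)} .
\]
If the count is within a constant factor of this bound, then subtracting its logarithm from $H(X_1,X_2)=2n\log L$ gives the first part of \eqref{eq:c1}. The second part follows in the same way with $\delta x_j=0$. Including the counts of the next subsection, only boundedly many counts are involved. By Markov's inequality, one choice of the $\xi$'s works for all of them.

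\subsection{Two runs with the same hashes}
We prove \eqref{eq:c2} for $i=1$. Only (P1)--(P3) and the hash lengths are used, so $i=2$ is identical. Fix the noise, and consider two input pairs with the same $(\hat Y_1,U_1)$. Mark the solo run of user 1 by tildes.

A pattern now lists $\delta_k=(\delta X_{1k},0,\delta\tilde X_{rk},0)$, the differences $\delta\hat V_{0k},\delta\hat V_{2k}$ of the actual run, and the differences $\delta\tilde V_{2k},\delta\tilde V_{rk}$ of the stored vectors of the solo run. Equality of $\hat Y_1$ and $U_1$, together with Lemma~\ref{lem:views}(a), gives
\begin{equation}\label{eq:pat}
\delta_k,\ y_2\delta_k,\ \tau_1\delta X_{1k}=O(1),\qquad \delta\hat V_{tk}=P_{1,t}\delta_k+O(1),\qquad \delta\tilde V_{tk}=V_t\delta_k+O(1).
\end{equation}
We use the checks of types $0,2$ in the actual run and of types $2,r$ in the solo run. Their arcs depend only on the pattern. We discard patterns in which $\delta\tilde V_{rk}=0$ but $\delta\tilde V_{2k}\ne0$, since they cannot occur.

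The state at time $k$ now has three parts:
\begin{itemize}
\item the set $T\subseteq\{0,2\}$ of types with $\delta\hat V_t^{k-1}=0$;
\item the set $S\subseteq\{2,r\}$ of types with $\delta\tilde V_t^{k-1}=0$;
\item the subspace of $\mathbb R^2$ spanned by the pairs of corresponding entries of $\delta\hat V_2^{k-1}$ and $\delta\tilde V_2^{k-1}$.
\end{itemize}
The state changes $O(1)$ times, and the number of possible states does not depend on $n$. As before, it suffices to bound the weight of a step that keeps the state. We claim that this weight is
\begin{equation}\label{eq:weight}
O(2^{\Delta_1}\Omega),\qquad\text{where}\quad\Omega=LN\,2^{-g_1(y_2)-\Phi_1-\rho_0-2\rho_2-\rho_r}.
\end{equation}

\emph{Case 1: the subspace is $\{0\}$, a coordinate axis, or the plane.} Two linearly independent integer vectors have independent uniform inner products with $\xi$ modulo $1$. So the checks pass with probability $O(2^{\rho(T)+\rho(S)-\rho_0-2\rho_2-\rho_r})$. There are $O(LN2^{-g_1(y_2,\tau_1x_1,P_{1,T},V_S)})$ choices. By the definition of $\Phi_1$, the weight is $O(\Omega)$.

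In the remaining cases, the subspace is spanned by a coprime pair $d=(\lambda,\mu)$ with $\lambda\mu\neq0$. Then $S=\emptyset$ and $T\subseteq\{0\}$. Put $Q=\max\{|\lambda|,|\mu|\}$. Each half of type 2 tests whether $\lambda\upsilon$ and $\mu\upsilon$ lie in two given arcs of length $O(\varepsilon)$, where $\upsilon$ is uniform modulo $1$ and $\varepsilon=2^{-\ell'}$.

Suppose that $Q=|\lambda|$; the other case is symmetric. Given $\lambda\upsilon$, the point $\mu\upsilon$ is uniform on $Q$ equally spaced points. So the test passes with probability $O(\varepsilon\max\{\varepsilon,1/Q\})$. The four halves of type 2 come in two pairs of equal length, and the product of their $\varepsilon$'s is $2^{-\rho_2}$. All checks therefore pass with probability
\begin{equation}\label{eq:prob}
O\big(2^{\rho(T)-\rho_0-\rho_2-\rho_r}\max\{2^{-\rho_2},Q^{-2}\}\big).
\end{equation}

\emph{Case 2: $\lambda=\mu$.} By \eqref{eq:pat} and Lemma~\ref{lem:views}(a), $\bar y_1\delta_k=O(1)$. There are $O(LN2^{-g_1(y_2,\bar y_1)})$ choices. By \eqref{eq:prob} and the first term of $\Phi_1$, the weight is $O(\Omega)$.

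\emph{Case 3: $\lambda\ne\mu$.} The count of Case 1 and \eqref{eq:prob} bound the weight by $O(2^{\rho_2}\Omega)$, and by $O(\Omega)$ if $Q^2\ge2^{\rho_2}$. Since $\rho_2\le\min\{u_2,g(V_2|V_1)\}$, it remains to prove the bound $O(\kappa_1\Omega)$ when $Q^2<2^{\rho_2}$.

At time $k$, we have $(\delta\hat V_{2k},\delta\tilde V_{2k})=(\lambda o,\mu o)$ for some $o\in\mathbb Z^3$. The first and third entries of $V_2-P_{1,2}$ have bounded coefficients when $x_2=0$. So $o_1,o_3=O(1)$, and we may fix them. Let $p$ and $q$ be the second entries of $P_{1,2}$ and $V_2$, with $x_2=z=0$. Let
\[
B=(y_2,\ \tau_1x_1,\ P_{1,T},\ c_1x_1/\bar c_2).
\]
The difference of any two allowed values of $\delta_k$ is $O(1)$, and so is its image under $B$. By \eqref{eq:vol}, each value of $o_2$ therefore allows $O(LN2^{-g_1(B,p,q)})$ choices.

Let $\Sigma$ be the identity plus the conditional covariance of $(p,q)$, given $B$ in unit noise, for standard Gaussian $(x_1,x_r)$. If $o_2$ and $o_2'$ both occur, then $(o_2-o_2')^2\,d^{\sf T}\Sigma^{-1}d=O(1)$. Thus $o_2$ takes $O(1+l(d))$ values, where $l(d)=(d^{\sf T}\Sigma^{-1}d)^{-1/2}$.

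The conditional precision matrix of $(x_1,x_r)$ is a positive diagonal matrix plus $(h_{21},b_2)^{\sf T}(h_{21},b_2)$. By the adjugate formula, its inverse is a sum of rank-one terms in the directions $(1,0)$, $(0,1)$, and $(b_2,-h_{21})$. The map $(p,q)$ sends these directions to multiples of $\mathbf s_1$, $(0,1)$, and $\mathbf s_1'$. Hence $\Sigma=\sum_aa\,a^{\sf T}$ for five vectors $a$, each parallel to $\mathbf s_1$, $\mathbf s_1'$, or a coordinate axis. With $\wedge$ denoting the $2\times2$ determinant,
\[
l(d)^2=\frac{\det\Sigma}{\sum_a(d\wedge a)^2}.
\]
Let $a^*$ be the longest of the five vectors. By \eqref{eq:kappa}, some $d_0\in\{(1,0),(0,1),(1,1)\}$ satisfies $|d_0\wedge a^*|\le\kappa_1Q^2|d\wedge a^*|$. The triangle inequality for sines of angles gives, for each $a$,
\[
\frac{|d_0\wedge a|}{\|d_0\|}\le\frac{|d_0\wedge a^*|}{\|d_0\|}+\frac{|d\wedge a^*|+|d\wedge a|}{\|d\|}.
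\]
Since also $l(d_0)\ge2^{-1/2}$, it follows that $1+l(d)=O(\kappa_1Q^2\,l(d_0))$. Moreover,
\[
\log l(d_0)\approx g_1(p,q|B)-g_1(d_0\wedge(p,q)|B).
\]
The total number of choices is therefore
\begin{equation}\label{eq:choices}
O\big(\kappa_1Q^2LN\,2^{-g_1(B,\,d_0\wedge(p,q))}\big).
\end{equation}
Up to sign, $d_0\wedge(p,q)$ is $q$, $p$, or $q-p$. Together with $B$, it determines $V_2$, $P_{1,2}$, or $\bar y_1$, respectively, when $x_2=0$. In each case, the definition of $\Phi_1$ gives
\[
g_1(B,d_0\wedge(p,q))\gtrsim g_1(y_2)+\Phi_1+\rho(T)+\rho_2 .
\]
Multiplying \eqref{eq:choices} by \eqref{eq:prob} gives $O(\kappa_1\Omega)$. This proves \eqref{eq:weight}.

Consequently, $\frac1nH(X_1|\hat Y_1,U_1,Z)\lesssim\log\Omega+\Delta_1$ for large $n$. Finally,
\[
H(\hat Y_1|U_1)\ge H(\hat Y_1|U_1,Z)=H(X_1)+H(\hat Y_1|X_1,Z)-H(X_1|\hat Y_1,U_1,Z)-H(U_1).
\]
By \eqref{eq:U} and \eqref{eq:c1}, the right side divided by $n$ is
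\[
\gtrsim\log L+G_2(y_1)-\log\Omega-\Delta_1-E_1=F_1-\Delta_1 .
\]
This proves \eqref{eq:c2} and Theorem~\ref{thm:main}(b).\hfill$\square$

\section{GDoF: Two Examples}\label{sec:ex}
\subsection{The symmetric IRC}
Let $S_c=S_d^\alpha$, $S_r=S_d^\beta$, and $S_s=S_d^\gamma$, with $\alpha,\beta,\gamma\geq0$. Normalize the rates by $\frac12\log S_d$ and let $S_d\to\infty$. Corollary~\ref{cor:sym} then gives the whole GDoF region for all exponents.

For instance, let $\gamma\le\alpha\ne1$ and $\bar\alpha=\max\{1,\alpha\}$. The exponents of $E$, $S_\Delta$, and $\Gamma$ are $\alpha$, $\bar\alpha$, and $\bar\alpha+\gamma-\alpha$. The region is \eqref{eq:region} with $s=0$ and
\begin{align*}
A_i&=\min\{\max\{\bar\alpha,\beta\},\ \bar\alpha+\gamma\},& B_i&=\max\{1,\min\{\beta,\gamma\}\},\\
D_i&=\bar\alpha-\alpha,& F_i&=\min\{\max\{\alpha,\beta,1-\alpha\},\ \max\{\alpha,1+\gamma-\alpha\}\}.
\end{align*}
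Its largest sum is $\min\{2B_i,A_i+D_i,2F_i\}$, which is the expression in \cite[Thm.~1]{CS}. At $\alpha=1$, the answer also depends on $|h_d-h_c|$, which the corollary tracks through $S_\Delta$.

\subsection{Proof of Theorem~\ref{thm:rat}}
We measure rates in units of $\log M$. In this subsection, constants may depend on $\theta$.

\emph{Almost every $\theta$.} Here $V_2$ is equivalent to $M^2x_r$, $V_1$ to $M^2(x_1+x_2+x_r)$, and $P_{1,2}$ to $M^2x_1$. Take $\rho_0=\rho_1=0$ and $\rho_2=1$, so that $\rho_r$ is $1$ up to a constant number of bits. This choice is admissible for large $M$. Only $T=\emptyset,\{2\},\{2,r\}$ matter in $G$. In this order, and up to a constant number of bits,
\begin{align*}
G(y_1)&=\min\{2,3,5\},&G_1(y_1)&=\min\{2,3,3\},&G_1(y_2)&=\min\{2,3,3\},&G_1(y_1,y_2)&=\min\{4,3,3\},\\
G(y_2)&=\min\{3,4,6\},&G_2(y_2)&=\min\{3,4,3\},&G_2(y_1)&=\min\{2,1,3\},&G_2(y_1,y_2)&=\min\{5,4,3\}.
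\end{align*}
Also $E_1=2$ and $E_2=1$. The value of $g_1(\cdot|y_2)$ is $2$ for each of $P_{1,2}$, $V_2$, and $\bar y_1$, and it is $3$ for $V_r$. Likewise $g_2(V_r|y_1)=3$. Hence $\Phi_1,\Phi_2\ge0$, and
\[
A_1=B_1=2,\qquad A_2=B_2=3,\qquad D_1=1,\qquad D_2=2,\qquad F_1,F_2\ge2 .
\]
The pair $(1,3)$ satisfies \eqref{eq:region} with these values. Moreover, $\Delta_2\le u_1\le\frac12$ bit, and $\kappa_1=\kappa(\theta,1)$ does not depend on $M$. It is finite for almost every $\theta$ by Appendix~\ref{app:out}. Theorem~\ref{thm:main}(b) gives the first claim.

\emph{Rational $\theta$.} Write $\theta-1=p/q$ with positive integers $p,q$. Suppose that $(1,3)-o(1)$ is achievable along a sequence $M\to\infty$. We use the setting of Section~\ref{sec:ub}. All entropies are conditioned on $\Theta$ and divided by $n\log M$, and in the rest of this proof $\lesssim$ and $\approx$ hide terms $o(1)$. Let
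\[
a=\fl{M^2X_1^n},\qquad x=\fl{M^2X_r^n},\qquad s=a+x .
\]

Since $\Hs(y_2)\lesssim3$, \eqref{eq:fano} gives $\Psi_2\approx0$. Thus $H(s|m_2)\approx0$, and so $I(a;s)\le I(m_1;s)\approx0$. Next,
\[
3\lesssim\Hs(y_2|m_1)\lesssim\Hs(V_r|m_1)\le\Hs(V_r)\lesssim\Hs(y_r)\lesssim3,
\]
where $\Hs(V_r)\lesssim\Hs(y_r)$ follows from \eqref{eq:dither}. Thus $I(m_1;x)\approx0$. It follows that $H(x)\approx H(x|m_1)=H(s|m_1)\approx H(s)$, and that this common value is $\approx\Psi_1$.

By \eqref{eq:fano}, $1+\Psi_1\lesssim\Hs(y_1)\lesssim2$ and $1\lesssim\Hs(y_1|m_2)\lesssim H(a)$. Also $H(a)\approx H(a|s)\le H(x)$. Therefore
\begin{equation}\label{eq:small}
H(a)\approx H(s)\approx H(s-a)\approx1,\qquad I(a;s)\approx0,\qquad H(pa+qs)\gtrsim\Hs(y_1)\approx2 .
\end{equation}
The last inequality holds because $qy_1$ and $pa+qs$ differ by a bounded amount in each entry.

We show that \eqref{eq:small} is contradictory, using the path argument from the entropic Balog--Szemer\'edi--Gowers lemma \cite{Tao}. For each value of $\Theta$, form a Markov chain
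\[
s\to a\to s_1\to a_1\to s_2
\]
in which each adjacent pair has the law of $(a,s)$, up to order. Let $X$ be $a$ or $s$, and let $k$ be the number of edges between $X$ and $s_2$. This part of the chain has joint entropy $\approx k+1$. The difference $X-s_2$ is a function of $(X,s_2)$ and also a function of the $k$ edge differences. Together, these variables determine that part of the chain. Submodularity gives $H(X-s_2)\lesssim2+k-(k+1)=1$.

Given $a_1$, the variable $s_2$ is independent of $(a,s)$. Also $I(a,s;a_1)\le I(s_1;a_1)\approx0$. Hence $H(X|a_1)\approx H(s_2|a_1)\approx1$, and so
\begin{equation}\label{eq:inv}
I(X;X-s_2|a_1)\approx0,\qquad I(s_2;X-s_2|a_1)\approx0 .
\end{equation}
Given $a_1$, draw $p+q$ independent copies of $s_2$, independently of $(a,s)$, and let $W$ be their sum. Subtract these copies from $a$ one at a time. By data processing, each step increases the conditional entropy by at most the second term in \eqref{eq:inv}. Thus
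\[
H(W|a_1)\le H(a-W|a_1)\lesssim1 .
\]
Next, $pa+qs-W$ is a sum of $p+q$ terms of the form $X-s_2$, which are independent given $(a,s,a_1)$. The first part of \eqref{eq:inv} therefore gives $I(a,s;pa+qs-W|a_1)\approx0$. Consequently,
\[
H(pa+qs)\approx H(pa+qs|a_1)\le H(pa+qs-W|a_1)\approx H(W|a_1)\lesssim1,
\]
which contradicts \eqref{eq:small}.\hfill$\square$

\appendices
\section{Proofs of Lemmas~\ref{lem:views} and~\ref{lem:ent}}\label{app:lem}
\begin{proof}[Proof of Lemma~\ref{lem:views}]
Part (a) follows from $|b_i|\le N$, the identity
\[
\eta_jy_r+b_ix_r=y_i+(\eta_jc_i-h_{ii})x_i-(h_{ij}/\bar c_j^{\,2})x_j+\eta_jz,
\]
and $h_{ij}^2/\bar c_j^{\,4}+\eta_j^2\le\sigma_j^2$.

For standard Gaussian $v$, the covariance of $\omega$ is $K=\mathrm{diag}(1+c_1^2+c_2^2,1)$. We have $J_j,J_r\succeq K^{-1}$, and hence $J_T\succeq K^{-1}/2$ for $T\ne\emptyset$.

If $x_i=0$, then $y_i$ plus unit noise equals $\eta_jy_r+b_ix_r$ plus noise of variance $\sigma_j^2$ that is independent of $\omega$. So the conditional precision of $\omega$ is exactly $J_j$, which gives the formula for $u_j$. The conditional precision given $V_j$ in unit noise is $K^{-1}+J_j$, which lies between $J_j$ and $2J_j$. This proves (b).

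Part (c) follows from $g(V_T)\approx\frac12\log\det(KJ_T)$ and $\det J_0\det(J_1+J_2)=\det J_1\det J_2$.

For (d), the Cauchy--Schwarz inequality gives $2^{2u_T}x_r^2\le\omega^{\sf T}J_T\omega$, which yields $f$. The other two claims follow from $K^{-1}+J_T\preceq3J_T$.

For (e), part (a) shows that $(y_i,V_T)$ is equivalent to $(y_i,P_{i,T})$. After this replacement, $x_j$ and $x_r$ occur only in $y_i$. Taking the Schur complement with respect to them gives the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ent}]
Consider a single time instant with $\mathbb E\|v\|^2=m$. Let $\hat v$ minimize $\|\hat v\|^2+\|B\hat v-\fl{Bv}\|^2$. It is a function of $\fl{Bv}$, and $w=(I+B^{\sf T}B)^{1/2}(v-\hat v)$ satisfies $\mathbb E\|w\|^2=O(1+m)$. We have
\[
Av-A\hat v=A(I+B^{\sf T}B)^{-1/2}w .
\]
The singular values $a_l$ of the matrix on the right satisfy $\sum_lC(a_l^2)=g(A|B)$. In the basis of left singular vectors, the integer part of the $l$th coordinate has entropy at most $C(a_l^2)+O(1+\log(1+m))$. These integer parts and $\hat v$ leave $O(1)$ values for $\fl{Av}$. Averaging over time with Jensen's inequality proves (a). A known coordinate only shifts the forms, which costs $O(1)$ bits.

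For (b), reveal $t_k$ first in each step of the chain rule. By \eqref{eq:pred} and (a),
\[
\Hs(A,V_T|B)\lesssim u_T-\varrho+g(A,V_T|2^{u_T}x_r,B).
\]
By Lemma~\ref{lem:views}(d), the last term is $\approx g(A,V_T|B)-g(2^{u_T}x_r|B)$. Since $B$ does not involve $x_r$, we have $g(2^{u_T}x_r|B)\ge u_T$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}(c)}\label{app:out}
Condition on $b_j$. Both $\mathbf s_i$ and $\mathbf s_i'$ then have the form $(p,q)=(w-ta,\,w-t'a')$, with fixed $w,a,a'$ and independent $t,t'$ uniform on $[1,2]$. Since $\kappa$ is symmetric, we may assume that $|a|\ge|a'|$. If $a=0$, then $p=q$ and $\kappa=1$.

Otherwise, condition on $t'$ and note that $|p-q|\le4|a|$. If $\kappa>K\geq1$, then $|\mu p-\lambda q|<4|a|/(KQ^2)$ for some nonzero integers $\lambda,\mu$, where $Q=\max\{|\lambda|,|\mu|\}$. For fixed $\lambda,\mu$, this confines $t$ to an interval of length $8/(K|\mu|Q^2)$. Since
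\[
\sum_{\lambda,\mu\ne0}\frac1{|\mu|Q^2}=O\Big(\sum_{Q\ge1}\frac{1+\log Q}{Q^2}\Big)=O(1),
\]
we get $\Pr(\kappa>K)=O(1/K)$. Take $K=2^\delta$. The same estimate shows that $\kappa(\theta,1)$ is finite for almost every $\theta$.\hfill$\square$

\section{Proof of Corollary~\ref{cor:sym}}\label{app:sym}
In the symmetric IRC, $V_1=V_2$. So $g(V_j|V_i)\le1$, which gives $\Delta_i\le1$ and $\rho_j\le1$. At a cost of $O(1)$, we set $\rho_1=\rho_2=0$. Then $E=E_i=\bar E-\rho_0$ ranges over $[C(S_c),\bar E]$.

The views $V_0,V_1,V_2$ are all equivalent to $(h_c(x_1+x_2)+h_rx_r)/\sigma$, where $\sigma=\sigma_j$. Only $T=\emptyset,\{0\},\cT$ matter in $G$. For $T=\cT$, the term $g(A,V_\cT)-\log N$ is, up to $O(1)$, the value of $g(A,y_r)$ at $x_r=0$. Thus $G_j(y_i)\approx\min\{E,C(S_c+S_s)\}$. By Theorem~\ref{thm:ub}, we may restrict $E$ to the stated interval, on which $G_j(y_i)\approx E$.

Since $\Gamma=S_\Delta/\sigma^2$, the list $(y_1,V_0)$ is equivalent to $(y_1,\sqrt\Gamma x_1)$. We also have $S_d\le2S_c+2(1+S_c)\Gamma$. Therefore
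\[
g(y_1,V_0)\approx\bar E+C(\Gamma),\qquad g_1(y_1,V_0)\approx C(S_d+S_r+(1+S_r)\Gamma).
\]
The three choices of $T$ now give the three terms of $A_i$ and of $B_i$, up to $O(1)$. For $D_i$, the choice $T=\emptyset$ is dominated by $T=\{0\}$, because $y_2$ determines $V_0$ when $x_2=0$. The two remaining choices give the stated terms, using $g_1(y_1,y_2)=C(S_d+S_c+2S_r+S_rS_\Delta)$.

It remains to evaluate $F_1\approx\bar E+\Phi_1$. By Lemma~\ref{lem:views}(e), the list $(\tau_1x_1,P_{1,T})$ is equivalent to $\sqrt\Gamma x_1$ for every nonempty $T$. When $x_2=0$, the form $y_2$ determines $V_2$. So $(y_2,\bar y_1)$ is equivalent to $(y_2,\sqrt\Gamma x_1)$, and the conditional variance of $x_1$ given $y_2$ in unit noise is $\nu$. The choices
\[
(T,S)=(\emptyset,\emptyset),\quad(\{0\},\emptyset),\quad(\emptyset,\{r\}),\quad(\{0\},\{r\})
\]
give the four terms of $F_i$ in order. The first term of $\Phi_1$ repeats the second of them, and all other choices are dominated.\hfill$\square$

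\begin{thebibliography}{99}
\bibitem{ETW} R. Etkin, D. Tse, and H. Wang, ``Gaussian interference channel capacity to within one bit,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, 2008.
\bibitem{TelatarTse} E. Telatar and D. Tse, ``Bounds on the capacity region of a class of interference channels,'' in \emph{Proc. IEEE ISIT}, 2007.
\bibitem{ADT} A. S. Avestimehr, S. Diggavi, and D. Tse, ``Wireless network information flow: A deterministic approach,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, 2011.
\bibitem{CS} A. Chaaban and A. Sezgin, ``Lattice coding and the generalized degrees of freedom of the interference channel with relay,'' arXiv:1207.0335, 2012.
\bibitem{GCS} S. Gherekhloo, A. Chaaban, and A. Sezgin, ``Cooperation for interference management: A GDoF perspective,'' arXiv:1505.05277, 2015.
\bibitem{TianYener} Y. Tian and A. Yener, ``Symmetric capacity of the Gaussian interference channel with an out-of-band relay to within 1.15 bits,'' arXiv:1010.6290, 2010.
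\bibitem{ZhouYu} L. Zhou and W. Yu, ``Incremental relaying for the Gaussian interference channel with a degraded broadcasting relay,'' arXiv:1109.5420, 2011.
\bibitem{BPY} G. Bassi, P. Piantanida, and S. Yang, ``Capacity bounds for a class of interference relay channels,'' arXiv:1403.3036, 2014.
\bibitem{NM} U. Niesen and M. A. Maddah-Ali, ``Interference alignment: From degrees of freedom to constant-gap capacity approximations,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, 2013.
\bibitem{OEN} O. Ordentlich, U. Erez, and B. Nazer, ``The approximate sum capacity of the symmetric Gaussian $K$-user interference channel,'' arXiv:1206.0197, 2012.
\bibitem{EO} R. Etkin and E. Ordentlich, ``On the degrees-of-freedom of the $K$-user Gaussian interference channel,'' arXiv:0901.1695, 2009.
\bibitem{Wilson} D. B. Wilson, ``Layered multishift coupling for use in perfect sampling algorithms (with a primer on CFTP),'' in \emph{Monte Carlo Methods}, Fields Inst. Commun., vol.~26, 2000.
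\bibitem{CMG} H.-F. Chong, M. Motani, H. K. Garg, and H. El Gamal, ``On the Han--Kobayashi region for the interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, 2008.
\bibitem{EK} A. El Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge Univ. Press, 2011.
\bibitem{Tao} T. Tao, ``Sumset and inverse sumset theory for Shannon entropy,'' \emph{Combin. Probab. Comput.}, vol.~19, 2010.
\end{thebibliography}
\end{document}
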